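\documentclass[12pt]{amsart}
\usepackage{mathtools,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\jac}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\begin{document}

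\title[On the $\mathbb{Z}_2$-extension of $\mathbb{Q}(\sqrt p)$]
{On the $\mathbb{Z}_2$-extension of $\mathbb{Q}(\sqrt p)$ and the signs of cyclotomic units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $p$ be a prime, and let $2^{a_n}$ be the $2$-class number of the $n$-th layer of the $\mathbb{Z}_2$-extension of $\mathbb{Q}(\sqrt p)$. We express all the $a_n$ through two power series tied together by a reciprocity law. From this we obtain laws valid in every layer, prove a conjecture of Sasaki, and show that Greenberg's conjecture holds for this extension for more than $96\%$ of all primes $p$.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be an odd prime and $k=\Q(\sqrt p)$. We study the tower
\[
k=k_0\subseteq k_1\subseteq k_2\subseteq\dots\subseteq k_\infty
\]
formed by the cyclotomic $\Z_2$-extension. Write $A_n$ for the $2$-class group of $k_n$ and $2^{a_n}$ for its order, and put $X=\varprojlim A_n$. The sequence $(a_n)$ starts with $a_0=0$ and never decreases; we denote its limit by $a_\infty\le\infty$. By \cite{Iw73,FW}, $a_n-\lambda_2(k)n$ is eventually constant for an integer $\lambda_2(k)$. Greenberg's conjecture \cite{Gr} predicts $\lambda_2(k)=0$, that is, $a_\infty<\infty$. This has been verified for $p<10^6$ (see \cite{FKKS}). By Iwasawa \cite{Iw56} and Ozaki--Taya \cite{OT}, it holds for every $p$ outside the set defined by
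\begin{equation}\label{eq:H}
p\equiv1\pmod{16},\qquad 2^{(p-1)/4}\equiv1\pmod p,
\end{equation}
hence for $15/16=93.75\%$ of all primes. Under \eqref{eq:H} there are criteria that can be tested for an individual $p$ \cite{FK,FKOT,Sa,IK}, but we know of no earlier result that covers a positive proportion of these primes.

Unless the contrary is stated, we assume \eqref{eq:H}. We put
\[
e=v_2(p-1)-2\ge2,\qquad s=2^e,\qquad r=\dim_{\F_2}X/2X.
\]
We have $1\le r\le s-1$, and $r$ can be read off from Legendre symbols modulo $p$ (Theorem~\ref{thm:pres}).

Sasaki \cite{Sa} asked which sequences $(a_n)$ occur. With a computer enumeration he proved that if $p\equiv17\pmod{32}$, $a_1=1$ and $a_2=3$, then $a_\infty=3$ \cite[Theorem~1.1]{Sa}. Itoh and Kumakawa \cite[Theorems~4 and~5]{IK} then showed, still for $a_1=1$, that $a_\infty=a_e$ if $A_e$ has rank $s-1$, and that $a_\infty<\infty$ if $A_2\simeq\Z/2\Z\oplus\Z/4\Z$. Our first theorem describes every sequence with $a_1=1$.

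\begin{theorem}\label{thm:one}
Assume $a_1=1$. Then for all $n\ge1$,
\[
a_n=\min\Bigl\{a_\infty,\ \delta_n+\sum_{i=0}^{n-1}\min\{2^i,r\}\Bigr\},
\]
where $\delta_n=1$ if $r=2^j$ with $1\le j<n$, and $\delta_n=0$ otherwise. In particular $a_n\le2^n$. Moreover,
\begin{enumerate}
\item if $r$ is even and $r<s/2$, then $a_\infty\le2r$;
\item if $r$ is odd and $r>s/2$, then $a_\infty=a_e\le s-1$.
\end{enumerate}
\end{theorem}

For $p\equiv17\pmod{32}$, this says that $(a_n)_{n\ge2}$ is either $\min\{a_\infty,n\}$ or $\min\{a_\infty,2n\}$, which contains Sasaki's theorem. The two results of Itoh and Kumakawa follow from the cases $r=s-1$ and $r=2$. As a sample of the new laws, if $p\equiv1\pmod{32}$, $a_1=1$ and $a_2\ge4$, then $a_n=4$ for all $n\ge2$.

The next results do not assume $a_1=1$. Put $\zeta_t=\exp(2\pi\sqrt{-1}/t)$, and let $\gamma$ be the generator of $\Gal(k_\infty/k)$ induced by $\zeta_{2^n}\mapsto\zeta_{2^n}^3$. For $n=1,2$ we take from \cite{Sa} the real cyclotomic units
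\[
\eta_n=\zeta_{2^{n+2}}^{-(p-1)/4}N_{\Q(\zeta_{2^{n+2}p})/k(\zeta_{2^{n+2}})}(1-\zeta_{2^{n+2}p})\in k_n,
\]
and we define two signs
\[
\sigma_1=\sgn(\eta_1\eta_2^{1+\gamma}),\qquad \sigma_2=(-1)^{(p-1)/16}\sgn(\eta_2^{1+\gamma}).
\]
Let $\varepsilon$ and $\varepsilon'$ be the fundamental units of $k$ and $k'=\Q(\sqrt{2p})$. Let $h_{k'}$ and $h^+_{k'}$ be the class number and the narrow class number of $k'$.

\begin{theorem}\label{thm:two}
\leavevmode
\begin{enumerate}
\item We have $r=1$ if and only if $\sigma_2=-1$. In this case $a_n=\min\{a_\infty,a_1+n-1\}$ for $n\ge1$, and $a_\infty=a_1$ if and only if $N\varepsilon'=-1$.
\item Assume $8\mid h_{k'}$, which holds whenever $N\varepsilon'=-1$. Then $16\mid h^+_{k'}$ if and only if $\sigma_1=1$.
\end{enumerate}
\end{theorem}

If $p\equiv1\pmod{16}$ and $N\varepsilon'=-1$, then \eqref{eq:H} holds \cite[Proposition~6.4]{Sa} and $h_{k'}^+=h_{k'}$. Thus (2) proves the conjecture that concludes Sasaki's paper \cite[Conjecture~6.9]{Sa}. The sign condition in \cite[Theorems~1.2 and~1.3]{Sa} reads $\sigma_1\sigma_2=-1$, and it is imposed there in situations where $16\mid h^+_{k'}$; so those situations fall under (1). Other criteria for $r=1$ are given in \cite{MM,IK}, and for $16\mid h_{k'}^+$ in \cite{St}.

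When $\sigma_1=-1$ and $r$ is not too large, the whole sequence can be written down.

\begin{theorem}\label{thm:three}
Assume $\sigma_1=-1$, and put $d=v_2(\Tr\varepsilon)-3$. Then $\lambda_2(k)$ is $0$ or $s-2$. If $r<s-2$, then
\[
X\simeq\Z/2^{d+1}\Z\oplus(\Z/2\Z)^{r-1},
\]
and for $n\ge1$ we have
\[
a_n=\min\{n,d\}+\min\{2^n-1,r\}-\epsilon_n,
\]
where $\epsilon_n=0$ if $\sgn(n-d)=\sgn(2^n-1-r)$ in $\{-1,0,1\}$, and $\epsilon_n=1$ otherwise.
\end{theorem}

We show that these hypotheses hold for more than $36\%$ of the primes \eqref{eq:H}. This gives the following unconditional result.

\begin{theorem}\label{thm:four}
Among all primes $p$, those with $\lambda_2(\Q(\sqrt p))=0$ have lower natural density at least
\[
\frac{123}{128}-\sum_{e\ge3}2^{-e-2^e}>0.96.
\]
\end{theorem}

Section~\ref{sect:units} contains the reciprocity law and identifies $\sigma_1,\sigma_2$ with residue symbols. Section~\ref{sect:pres} presents $X$ by two power series; Theorem~\ref{thm:pres} is the source of all our laws. Section~\ref{sect:seq} deduces the first three theorems, and Section~\ref{sect:dist} proves the last one.

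We write $\B_n$ for the maximal real subfield of $\Q(\zeta_{2^{n+2}})$ and $\B_\infty$ for the union of these fields. The prime $p$ splits completely in $\B_e$, and its factors are inert in $\B_\infty/\B_e$. We put $\Lambda=\Z_2[[T]]$ with $\gamma=1+T$, and $\nu_n=(\gamma^{2^n}-1)/T$. For $f\in\Lambda$, $f_i$ is the coefficient of $T^i$, and $\ord f$ is the $T$-adic order of $f\bmod2$.

\section{Cyclotomic units and residue symbols}\label{sect:units}

We begin with the elements
\[
c_n=1+\zeta_{2^{n+2}}+\zeta_{2^{n+2}}^{-1},\qquad \beta_n=2-\zeta_{2^{n+2}}-\zeta_{2^{n+2}}^{-1}
\]
of $\B_n$. The first is a unit, and the second is a totally positive generator of the prime above $2$. The sequences $(-c_n)$ and $(\beta_n)$ are norm-coherent, $\B_{n+1}=\B_n(\sqrt{\beta_n})$, and
\begin{equation}\label{eq:bc}
\beta_n^{\gamma-1}=c_n^2.
\end{equation}

Let $n\ge1$ and $R_n=\F_2[\Gal(\B_n/\Q)]=\F_2[T]/(T^{2^n})$. We use $\ord$ on $R_n$ too, with $\ord0=2^n$, and write $*$ for the involution $\gamma\mapsto\gamma^{-1}$. For $u$ in the unit group $E_{\B_n}$, define $\epsilon_j(u)\in\F_2$ by $\sgn u^{\gamma^j}=(-1)^{\epsilon_j(u)}$, and put $\sg(u)=\sum_j\epsilon_j(u)\gamma^{-j}\in R_n$. Since $\pm c_n$ has norm $-1$, $\sg(\pm c_n)$ is invertible. Hence $\sg\colon E_{\B_n}/E_{\B_n}^2\to R_n$ is an isomorphism, and the conjugates of $-c_n$ generate $E_{\B_n}/E_{\B_n}^2$. The class number of $\B_n$ is odd (Weber), and therefore so is the narrow class number.

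Fix a prime $\pp$ of $\B_e$ above $p$, and write $[a]\in\F_2$ for the additive Legendre symbol of $a$ modulo $\pp$. Let $\pi_e$ be a totally positive generator of an odd power of $\pp$, and let $\pi_n$ be its norm to $\B_n$.

\begin{definition}
For $1\le n\le e$ we define elements of $R_n$ by
\[
C_n=\sum_{j=0}^{2^n-1}[c_n^{\gamma^{-j}}]\gamma^j,\qquad
S_n=\sum_{j=1}^{2^n-1}[\pi_n^{\gamma^j}](\gamma^j+1).
\]
We put $\rho=\ord C_e-1$, and $t_j=[\pi_2^{\gamma^j}]$ for $j=1,2,3$.
\end{definition}

The coefficients of $S_n$ are spins in the sense of \cite{FIMR}. The projection $R_e\to R_n$ sends $C_e$ to $C_n$ and $S_e$ to $S_n$. As $\sqrt2\,c_1=2+\sqrt2$ is a square in $\B_2$, the second condition of \eqref{eq:H} is equivalent to $[c_1]=0$, that is, to $\rho\ge1$.

Let $[\ ,\ ]$ be the additive Hilbert symbol of the completion of $\B_n$ at $2$, and let $U_n$ be the unit group of this completion. Since $\pi_n$ is totally positive, the product formula gives $[-1,\pi_n^{\gamma^j}]=0$ and
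\begin{equation}\label{eq:hilb}
[c_n,\pi_n^{\gamma^j}]=[c_n^{\gamma^{-j}}],\qquad
[\beta_n,\pi_n^{\gamma^j}]=[\beta_n^{\gamma^{-j}}]=\frac{p-1}{2^{n+2}}\bmod2.
\end{equation}

\begin{proposition}\label{prop:recip}
For $2\le n\le e$, we have $\ord(S_n+S_n^*)=\min\{2\rho+2,2^n\}$. In particular $t_1=t_3$, and $S_2=(t_1+t_2)T^2+t_1T^3$.
\end{proposition}
\begin{proof}
For global units $u,u'$, the product formula gives $[u',u]=\sum_j\epsilon_j(u')\epsilon_j(u)$. Hence
\[
\sum_j[u',u^{\gamma^j}]\gamma^j=\sg(u')\sg(u)^*,
\]
and the symbol is non-degenerate on $E_{\B_n}/E_{\B_n}^2$. The class of $5$ in $U_n/U_n^2$ is non-trivial and orthogonal to $U_n$. As $U_n/U_n^2$ has dimension $2^n+1$, it is spanned by $5$ and the global units. So we can write
\begin{equation}\label{eq:piu}
\pi_n\in5^iu\,U_n^2,\qquad u\in E_{\B_n}.
\end{equation}
By \eqref{eq:hilb} we have $C_n=\sg(c_n)\sg(u)^*$, so $\ord\sg(u)=\min\{\rho+1,2^n\}$. Further $[\pi_n,\pi_n]=[-1,\pi_n]=0$, and $[\pi_n,\pi_n^{\gamma^j}]=[\pi_n^{\gamma^j}]+[\pi_n^{\gamma^{-j}}]$ for $0<j<2^n$. Therefore $S_n+S_n^*=\sg(u)\sg(u)^*$. For $n=2$ this vanishes, because $\rho\ge1$.
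\end{proof}

The symbol $t_2$ belongs to an involution and is not seen by this relation. It can be evaluated separately (compare \cite[\S12]{FIMR}).

\begin{proposition}\label{prop:t2}
We have $t_2+(p-1)/16\equiv1\pmod2$ if and only if $\rho=1$.
\end{proposition}
\begin{proof}
Take $n=2$ in \eqref{eq:piu}. We have $[\beta_2,u]=0$ and $[\beta_2,5]=1$, so \eqref{eq:hilb} gives $i\equiv(p-1)/16\pmod2$.

For $z\in\B_2^\times$, consider the binary form $q_z(y)=\frac12\Tr_{\B_2/\B_1}(zy^2)$ over $\B_1$. Its determinant is $\beta_1N_{\B_2/\B_1}(z)$. Let $H(z)\in\F_2$ be its Hasse invariant at $2$, the invariant of $\langle a,b\rangle$ being the Hilbert symbol of $a$ and $b$. It depends only on the local square class of $z$. The determinant of $q_u$ has odd valuation, so $H(5u)=H(u)+1$. Thus $H(\pi_2)=H(u)+i$.

We compute both invariants by the product formula. The form $q_{\pi_2}$ is totally positive definite, and it is unimodular at all odd primes except the one below $\pp$. There it is $\langle\pi_2/2,\pi_2^{\gamma^2}/2\rangle$. Hence $H(\pi_2)=t_2$. For $q_u$ only the real places contribute, and $H(u)=\epsilon_0\epsilon_2+\epsilon_1\epsilon_3$ with $\epsilon_j=\epsilon_j(u)$. Since $\ord\sg(u)\ge2$, we have $\epsilon_0=\epsilon_2$ and $\epsilon_1=\epsilon_3$. So $H(u)=\epsilon_0+\epsilon_1$, which is $1$ exactly when $\ord\sg(u)=2$, that is, when $\rho=1$.
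\end{proof}

Next we connect these symbols with the real signs, by means of Jacobi sums.

\begin{proposition}\label{prop:sign}
We have $\sigma_1=(-1)^{t_1}$ and $\sigma_2=(-1)^{t_2+(p-1)/16}$.
\end{proposition}
\begin{proof}
Put $m=(p-1)/16$ and $u_j=[(jm)!]$. For $q=2^{n+2}\in\{8,16\}$ we have $\zeta_{qp}=\zeta_q\zeta_p^{-(p-1)/q}$, and the last exponent is a quadratic residue. Pairing $x$ with $-x$ in the norm gives
\[
\eta_n=\prod_x\Bigl(2\cos\frac{2\pi}{q}-2\cos\frac{2\pi x}{p}\Bigr),
\]
where $x$ runs over the quadratic residues in $(0,p/2)$. For $\eta_n^\gamma$, the angle $2\pi/q$ is tripled. Thus the negative factors of $\eta_1,\eta_2,\eta_2^\gamma$ are those with $x\le2m$, $x\le m$, $x\le3m$, respectively. The number of residues in $[1,y]$ is $y+[y!]$ modulo $2$. Hence
\[
\sgn(\eta_2^{1+\gamma})=(-1)^{u_1+u_3},\qquad\sigma_1=(-1)^{u_1+u_2+u_3}.
\]
Separating even and odd factors, we find $(2m)!\equiv4^m\,m!\,(9m)!/(8m)!\pmod p$. Wilson's theorem gives $u_9=u_7$ and $((8m)!)^2\equiv-1$, so $u_8=0$. Therefore $u_1+u_2=u_7$, and it remains to prove
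\begin{equation}\label{eq:ut}
u_1+u_3=t_2,\qquad u_3+u_7=t_3.
\end{equation}

Let $\zeta=\zeta_{16}$, let $\PP$ be a prime of $\Q(\zeta)$ above $\pp\cap\B_2$, and let $\chi$ be the character of $\F_p^\times$ with $\chi(x)\equiv x^{-m}\pmod\PP$. For $0<a,b<16$ with $a+b\ne16$, put
\[
J(a,b)=-\sum_{x\ne0,1}\chi^a(x)\chi^b(1-x).
\]
Then $J\bar J=p$, and the binomial theorem gives $J(a,b)\equiv\binom{(a+b)m}{am}\pmod\PP$. In particular $\PP\mid J(a,b)$ exactly when $a+b>16$. Also $J(a,b)\equiv1\pmod{(1-\zeta)^2}$, because
\[
p-J(a,b)=\sum_{x\ne0,1}(\chi^a(x)-1)(\chi^b(1-x)-1).
\]
Let $\phi_j$ be the automorphism $\zeta\mapsto\zeta^j$. It sends $J(a,b)$ to $J(ja,jb)$, the arguments being reduced modulo $16$. Hence $(J(a,b))=\prod_j\phi_j^{-1}\PP$, where $j$ runs over the following sets.
\begin{center}
\begin{tabular}{cccc}
\toprule
$J(1,3)$&$J(2,2)$&$J(3,7)$&$J(5,5)$\\
\midrule
$5,9,13,15$&$5,7,13,15$&$5,9,13,15$&$3,5,9,15$\\
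\bottomrule
\end{tabular}
\end{center}
The field $\Q(\zeta)$ has class number one. Writing $\phi_3^{-1}\PP=(\Pi)$, we obtain $J(3,7)/J(5,5)=\xi\bar\Pi/\Pi$ with a unit $\xi$. All conjugates of $\xi$ have absolute value $1$, so $\xi$ is a power of $\zeta$. Since $\bar\Pi\equiv\Pi$, we have $\xi\equiv1\pmod{(1-\zeta)^2}$, and so $\xi$ is an even power of $\zeta$. Now $\Pi\bar\Pi$ is a totally positive generator of $\gamma^{-1}(\pp\cap\B_2)$, so it equals $\pi_2^{\gamma^3}$ up to a square. Taking quadratic characters modulo $\PP$ gives $u_3+u_7=t_3$. The same argument with $J(1,3)/J(2,2)$ and $\phi_7^{-1}\PP$ gives $u_1+u_3=t_2$. This proves \eqref{eq:ut}.
\end{proof}

In particular, $\sigma_1=-1$ means that the number of quadratic residues between $3p/16$ and $7p/16$ is odd.

\section{A presentation of the Iwasawa module}\label{sect:pres}

Let $M$ be the maximal totally real abelian pro-$2$ extension of $k_\infty$ unramified outside $2$, and put $\XX=\Gal(M/k_\infty)$. We generate $\XX$ by inertia at $p$, and compare the relation coming from $2$ with the relation coming from the Frobenius at $p$. The latter is the tame relation of a Koch-type presentation; Mizusawa \cite{Miz} used such presentations to compute Iwasawa polynomials.

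Recall that $\B_\infty$ is the maximal totally real pro-$2$ extension of $\Q$ unramified outside $2$, since a pro-$2$ group with procyclic abelianization is procyclic. Fix a prime $\PP$ of $M$ above $\pp$. Its inertia group in $\Gal(M/\Q)$ is generated by an involution $\tau_0$. Fix a lift $\tilde\gamma\in\Gal(M/k)$ of $\gamma$, and put
\[
\tau_j=\tilde\gamma^j\tau_0\tilde\gamma^{-j},\qquad x=\tau_1\tau_0\in\XX.
\]
The elements $\vartheta_j=\tilde\gamma^j(\sqrt{\pi_e})$, $0\le j<s$, lie in $M$. We define a homomorphism $\iota\colon\Gal(M/\B_\infty)\to R_e$ by letting $\iota(\sigma)$ be the sum of the $\gamma^j$ with $\sigma\vartheta_j=-\vartheta_j$.

\begin{lemma}\label{lem:XX}
The element $\tau_0$ acts on $\XX$ as $-1$, and $\iota$ induces an isomorphism of $\Lambda$-modules $\XX/2\XX\simeq TR_e$ with $\iota(x)=T$. Moreover $\XX=\Lambda x\simeq\Z_2^{s-1}$.
\end{lemma}
\begin{proof}
The pro-$2$ group $G=\Gal(M/\B_\infty)$ is normally generated, hence generated, by $\tau_0,\dots,\tau_{s-1}$. Therefore $\XX$ is generated by the products $\tau_i\tau_j$. Conjugation by $\tau_i$ inverts $\tau_i\tau_j$, and all elements of $G\smallsetminus\XX$ act on $\XX$ in the same way. So they act as $-1$, and $G/2\XX$ is an elementary abelian group with $s$ generators. Since $\iota(\tau_j)=\gamma^j$, the map $\iota$ identifies it with $R_e$. This gives $\XX/2\XX\simeq TR_e$. By Nakayama's lemma $\XX=\Lambda x$, and $\XX$ has $s-1$ generators over $\Z_2$.

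By Kummer duality, $\dim\XX\otimes\Q_2$ is the minus $\lambda$-invariant of $k(\sqrt{-1})$ (see \cite{Iw73} or \cite[\S13.5]{Wa}; at the prime $2$ the splitting into plus and minus parts holds up to groups of finite exponent). This invariant is $\lambda_2(\Q(\sqrt{-p}))$, which equals $2^{v_2(p^2-1)-3}-1=s-1$ by the formula of Ferrero and Kida \cite{Fe,Ki}. Hence $\XX$ is free of rank $s-1$.
\end{proof}

Fix a prime of $k_\infty$ above $2$. Since $2$ splits in $k$, the completion of $k_n$ at this prime is the completion of $\B_n$. Local class field theory attaches to a norm-coherent sequence $y=(y_n)$ in these completions an element $\rec(y)\in\XX$, compatibly with the action of $\gamma$. We have $\iota(\rec(y))=\sum_j[y_e,\pi_e^{\gamma^j}]\gamma^j$. For $c=(-c_n)$ and $\beta=(\beta_n)$, \eqref{eq:hilb} gives
\begin{equation}\label{eq:rec}
\iota(\rec(c))=C_e,\qquad\iota(\rec(\beta))=\sum_{j=0}^{s-1}\gamma^j=T^{s-1}.
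\end{equation}

\begin{lemma}\label{lem:inertia}
The inertia group in $\XX$ of either prime above $2$ is $\Lambda\rec(c)$.
\end{lemma}
\begin{proof}
The two groups agree because $\tau_0$ acts as $-1$, and they equal $\rec(\varprojlim U_n)$. Let $(y_n)\in\varprojlim U_n$. By class field theory, the quotient of $U_n$ by the closure of $E_{\B_n}$ is $\Gal(\B_\infty/\B_n)$. The universal norm $y_n$ has trivial image there. Hence for each $n\ge1$ there is $a\in\Lambda$ with $y_n=(-c_n)^a$. By compactness, one $a$ works for all $n$.
\end{proof}

Let $A_n'$ be the $2$-part of the class group of $k_n$ modulo the classes of the primes above $2$.

\begin{theorem}\label{thm:pres}
We have $r=\rho$, and there are $f,g\in\Lambda$ with the following properties.
\begin{enumerate}
\item $X\simeq\Lambda/(f,Tg)$, and for all $n\ge0$,
\[
A_n\simeq\Lambda/(f,Tg,\nu_n),\qquad A_n'\simeq\Lambda/(f,g,\nu_n).
\]
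\item $\ord f=r$, $v_2(f_0)=v_2(\Tr\varepsilon)-3$, and $g\equiv T^{s-2}\pmod2$.
\item The series $w=f+(\nu_e-Tg)/2\in\Lambda$ satisfies $Tw=S_e$ in $R_e$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\rec(c)=fx$ and $\rec(\beta)=gx$. By \eqref{eq:rec} and Lemma~\ref{lem:XX}, we may take $g\equiv T^{s-2}\pmod2$, and we have $\min\{\ord f,s-1\}=\rho$. By \eqref{eq:bc}, $Tg-2f$ annihilates $x$. Adding this series to $f$ if necessary, we may assume $\ord f=\rho$. Both $\Lambda/(Tg-2f)$ and $\XX$ are free of rank $s-1$ over $\Z_2$, so
\[
\XX\simeq\Lambda/(Tg-2f).
\]
Lemma~\ref{lem:inertia} now gives $X\simeq\Lambda/(f,Tg)$, and hence $r=\rho$. Since $A_0=0$ and the primes above $2$ are totally ramified in $k_\infty/k$, we have $A_n\simeq X/\nu_nX$ \cite[\S13.3]{Wa}. The classes of these primes correspond to $\pm gx$. This proves (1).

Let $M_0$ be the maximal abelian extension of $k$ in $M$. Then $\Gal(M_0/k_\infty)=\XX/T\XX\simeq\Z_2/(2f_0)$. On the other hand, $\Gal(M_0/k)$ is the quotient of $\Z_2^\times\times\Z_2^\times$ by the closed subgroup generated by $(-1,-1)$ and $(\varepsilon,-\varepsilon^{-1})$, and $\Gal(M_0/k_\infty)$ consists of the classes of the $(a,b)$ with $ab=\pm1$. So this group is $\Z_2^\times/\overline{\langle-1,\varepsilon^2\rangle}$, of order $2^{v_2(\varepsilon^2-1)-2}$. As $\varepsilon^2-1=\varepsilon\Tr\varepsilon$, we obtain (2).

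The decomposition group of $\PP$ in $\Gal(M/k)$ is generated by the Frobenius, and it maps onto $\Gal(k_\infty/k_e)$. Hence it has a generator $\phi=y^{-1}\tilde\gamma^s$ with $y\in\XX$. Since $\phi$ commutes with $\tau_0$, we have $\tau_s=y\tau_0y^{-1}=y^2\tau_0$. In additive notation,
\[
2y=\sum_{j=0}^{s-1}\tau_{j+1}\tau_j=\nu_ex=2wx.
\]
As $\XX$ is torsion-free, $y=wx$. The product $\vartheta_0\cdots\vartheta_{s-1}$ lies in $k$, so it is fixed by $\tilde\gamma$. This shows that $\tilde\gamma^s$ fixes $\vartheta_0$, and so every $\vartheta_j$. Thus for $j\ne0$, $y$ acts on $\vartheta_j$ as the Frobenius does, namely by the Legendre symbol of $\pi_e^{\gamma^j}$. Since $\iota(y)\in TR_e$, we conclude $Tw=\iota(y)=S_e$.
\end{proof}

The results of Section~\ref{sect:units} now become congruences between $f$ and $g$. Note that $f_0,g_0,g_1$ are even.

\begin{corollary}\label{cor:cong}
\leavevmode
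\begin{enumerate}
\item $\sigma_2=-1$ if and only if $r=1$.
\item $\sigma_1=(-1)^{g_0/2}$.
\item $(g_0+g_1)/2\equiv f_2\pmod2$.
\item If $\ord w$ is even and at most $s-4$, then $\ord w=2r$.
\end{enumerate}
\end{corollary}
\begin{proof}
Propositions~\ref{prop:t2} and~\ref{prop:sign} give (1), together with $t_2\equiv f_1+s/4\pmod2$. Comparing $Tw$ with $S_2$, we obtain
\[
f_1+\frac12\binom s2-\frac{g_0}2\equiv t_1+t_2,\qquad
f_2+\frac12\binom s3-\frac{g_1}2\equiv t_1\pmod2.
\]
Here $\frac12\binom s2\equiv s/4$ and $\frac12\binom s3\equiv0$. This yields (2) and (3).

If $S\in R_e$ has order $j$, then $S+S^*\equiv jT^{j+1}\pmod{T^{j+2}}$, because $T^*=T/(1+T)$. In (4), the order $j=\ord w+1$ of $S_e$ is odd and at most $s-3$. Hence $j+1=2r+2$ by Proposition~\ref{prop:recip}.
\end{proof}

\section{Laws for the sequence $(a_n)$}\label{sect:seq}

In the first layer, Theorem~\ref{thm:pres} reads
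\begin{equation}\label{eq:A1}
A_1\simeq\Z_2/(f(-2),2g(-2)),\qquad A_1'\simeq\Z_2/(f(-2),g(-2)),
\end{equation}
where $g(-2)\equiv g_0\pmod4$ is even.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By \eqref{eq:A1}, $v_2(f(-2))=1$. Hence $\Lambda/(f)$ is a discrete valuation ring with uniformizer $T+2$, and its valuation $v$ satisfies $v(2)=r$. We have
\[
a_n=\min\{a_\infty,v(\nu_n)\},\qquad a_\infty=v(Tg)=v(\nu_e-2w).
\]
Now $\nu_n=\prod_{i<n}(\gamma^{2^i}+1)$. The factor with $i=0$ has valuation $1$, and for $i\ge1$,
\[
\gamma^{2^i}+1\equiv2+(T+2)^{2^i}\pmod{2(T+2)}.
\]
So $v(\gamma^{2^i}+1)=\min\{2^i,r\}$, except that it exceeds $r$ when $2^i=r\ge2$. This proves the formula for $a_n$ unless $r$ is one of $2,4,8,\dots$.

Let $r$ be odd and $r>s/2$. Then $v(\nu_e)=s-1$. Suppose that also $v(2w)=s-1$. Then $v(w)=s-1-r<v(2)$, so $\ord w=s-1-r$. This number is even, at most $s-4$, and different from $2r$, contrary to Corollary~\ref{cor:cong}~(4). Hence $a_\infty\le v(\nu_e)$, which is (2).

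Let $r$ be even and $r\le s/2$. We claim that
\begin{equation}\label{eq:vw}
v(2w)\le2r.
\end{equation}
Here $T$ is a uniformizer and $f_0\equiv f(-2)\equiv2\pmod4$. The constant term $w_0=f_0+s/2$ is even. With $m=\ord w$, we have
\[
w\equiv w_0+T^m\cdot(\text{unit})\pmod{2T},
\]
the second term being absent if $m=\infty$. If $s\ge8$, then $v(w_0)=r$, and $m\ne r$ by Corollary~\ref{cor:cong}~(4). So $v(w)=\min\{m,r\}$. If $s=4$, then $r=2$ and $4\mid w_0$. Also $t_2=1$ by Proposition~\ref{prop:t2}, so $S_2\ne0$ and $v(w)=m\le2$. This proves \eqref{eq:vw}.

It follows that $a_\infty\le2r$ whenever $v(\nu_e)>2r$. If $r<s/2$, then $e\ge3$ and $r\le s/2-2$, so
\[
v(\nu_e)\ge r+\sum_{i\le e-2}\min\{2^i,r\}\ge r+\min\{r+1,s/2-1\}>2r.
\]
This gives (1). If $r=s/2$, then $v(\nu_e)=r-1+v(\gamma^r+1)$.

Finally let $r=2^j$ with $j\ge1$, so that $r\le s/2$. By the above, $v(\gamma^r+1)=r+1$ or $a_\infty\le2r$. In the first case $v(\nu_n)$ has the value in the statement. In the second case it has that value for $n\le j$, while for $n>j$ both numbers are at least $2r\ge a_\infty$. The formula follows.
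\end{proof}

The next lemma is classical (compare \cite[Proposition~6.2]{Sa}).

\begin{lemma}\label{lem:first}
We have $v_2(h_{k'})=a_1+1$. Moreover $N\varepsilon'=-1$ if and only if $\lvert A_1'\rvert<\lvert A_1\rvert$.
\end{lemma}
\begin{proof}
The extension $k_1/k'$ is unramified and the $2$-class group of $k'$ is cyclic, so the two fields have the same Hilbert $2$-class field. The ramified prime $\mathfrak t$ of $k'$ above $2$ splits in $k_1$. Hence $A_1'=A_1$ exactly when $\mathfrak t$ is principal. If $\mathfrak t=(a)$, then $a^2/2$ is a totally positive unit and not a square, so $N\varepsilon'=1$. Conversely, if $N\varepsilon'=1$, then $(1+\varepsilon')$ is an ambiguous ideal which is not a rational multiple of $(1)$ or $(\sqrt{2p})$. So $\mathfrak t$ is principal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(1) The first assertion is Corollary~\ref{cor:cong}~(1). If $r=1$, then $(f)=(T-\alpha)$ with $\alpha\in2\Z_2$. Hence
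\[
a_\infty=v_2(\alpha g(\alpha)),\qquad a_n=\min\{a_\infty,v_2(\alpha+2)+n-1\},
\]
which gives the formula. By Lemma~\ref{lem:first}, $N\varepsilon'=-1$ is equivalent to $v_2(g(\alpha))<v_2(\alpha+2)$. This inequality clearly holds if $a_\infty=a_1$. Conversely, it forces $4\mid\alpha+2$ because $g(\alpha)$ is even. Then $a_\infty=1+v_2(g(\alpha))\le v_2(\alpha+2)$, so $a_\infty=a_1$.

(2) Suppose $N\varepsilon'=-1$. By \eqref{eq:A1} and Lemma~\ref{lem:first}, $a_1=1+v_2(g(-2))\ge2$. So $h_{k'}^+=h_{k'}$ is divisible by $8$, and it is divisible by $16$ if and only if $4\mid g_0$. By Corollary~\ref{cor:cong}~(2), this means $\sigma_1=1$. Suppose $N\varepsilon'=1$ and $8\mid h_{k'}$. Then $16\mid h_{k'}^+$, and $v_2(g(-2))\ge a_1\ge2$ gives $\sigma_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We have $v_2(g_0)=1$. So $\mathcal O=\Lambda/(g)$ is a discrete valuation ring with uniformizer $T$ and $v(2)=s-2$. The module $gX$ is a quotient of the finite ring $\Lambda/(f,T)$, and $X/gX=\mathcal O/(f)$. Hence $\lambda_2(k)\in\{0,s-2\}$.

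The ring $\Lambda/(Tg)$ consists of the pairs in $\Z_2\times\mathcal O$ with equal residues in $\F_2$. A non-unit with valuations $(i,j)$ generates the ideal of all pairs whose valuations are either exactly $(i,j)$ or both larger. This ideal has length $i+j$ in the quotient. Two non-units with valuations $(i,j)$ and $(i',j')$ therefore generate a principal ideal if $\sgn(i-i')=\sgn(j-j')$. Otherwise they generate $2^{\min\{i,i'\}}\Z_2\times T^{\min\{j,j'\}}\mathcal O$. Applying this to $\nu_n$ and $f$, we find
\begin{equation}\label{eq:fibre}
a_n=\min\{n,d\}+\min\{v(\nu_n),v(f)\}-\epsilon_n\qquad(n\ge1),
\end{equation}
where $\epsilon_n=0$ if $\sgn(n-d)=\sgn(v(\nu_n)-v(f))$, and $\epsilon_n=1$ otherwise.

Assume $r<s-2$. Then $v(f)=r$. As $\nu_n\equiv T^{2^n-1}\pmod2$, either $v(\nu_n)=2^n-1$ or both numbers exceed $r$. So \eqref{eq:fibre} is the stated formula. Also $(f,g)=(2,T^r)$, so
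\[
(f,Tg)=(f,2T,T^{r+1})=(2T,T^r+2^d).
\]
This gives the structure of $X$.
\end{proof}

\begin{example}
For $p=113$ and $p=257$, counting quadratic residues gives $\sigma_1=\sigma_2=-1$. The fundamental units are $776+73\sqrt{113}$ and $16+\sqrt{257}$, so $d=1$ and $d=2$. The sequences are $(0,2,2,\dotsc)$ and $(0,1,2,3,3,\dotsc)$.
\end{example}

\begin{example}
The three candidates beginning with $(0,2,5,7)$ in \cite[Table~1]{Sa} never occur. Indeed, let $s=4$, $N\varepsilon'=-1$, $a_1=2$ and $a_2=5$. Theorem~\ref{thm:two} gives $\sigma_1=-1$ and $r\ge2$, and then \eqref{eq:A1} gives $d\ge2$. If $r=2$, then $v(f)=2$ in \eqref{eq:fibre}, so $a_2\le4$. Hence $r=3$. By Corollary~\ref{cor:cong}~(3), $g\equiv\gamma^2+1\pmod{(4,2T^2)}$, so $v(\nu_2)\ge5$. Now \eqref{eq:fibre} forces $v(f)=4$ and $a_3=6$.
\end{example}

\section{The distribution of the signs}\label{sect:dist}

In this section $p$ varies, and the letters $d,u,v,w,x$ are free for new uses. For a totally positive $w=a+b\sqrt2\in\Z[\sqrt2]$ with $a$ odd, we write $w'$ for its conjugate and put
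\[
\{w\}=\jac ba.
\]
This is Milovic's analogue \cite{Mil} of the Jacobi--Kubota symbol of Friedlander and Iwaniec \cite{FI}. We express $\sigma_1$ through it, and then prove that it oscillates over the primes of $\Q(\zeta_8)$. Related symbols are treated in \cite{FIMR,KM,Ko}.

To handle degenerate cases in reciprocity computations, we use purity for the Brauer group (see \cite[\S3.7, \S10.5]{CS}) in the following form. Let $W$ be an affine space over $\Z[1/2]$, and let $\mathcal B$ be a $2$-torsion Brauer class of its function field. Then $\mathcal B$ extends to the complement $W^\circ$ of the prime divisors where its residue is non-trivial. For $\ell\le\infty$, its value $\mathcal B_\ell(P)=\pm1$ is locally constant on $W^\circ(\Q_\ell)$, and $\prod_\ell\mathcal B_\ell(P)=1$ for rational $P$. Let $\ell$ be odd and $P$ be $\ell$-integral. Suppose that near the reduction of $P$ in $W_{\Z_\ell}$, the class $\mathcal B$ has the same residues as a sum of quaternion classes $\sum(\phi_i,\theta_i)$, where the $\theta_i$ are units and $\phi_i(P)\ne0$. Then purity and $\operatorname{Br}\Z_\ell=0$ give
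\begin{equation}\label{eq:purity}
\mathcal B_\ell(P)=\prod_i\jac{\theta_i(P)}{\ell}^{v_\ell(\phi_i(P))}.
\end{equation}

The first lemma is essentially due to Milovic \cite{Mil}; we include a proof.

\begin{lemma}\label{lem:mult}
For odd totally positive $w,z\in\Z[\sqrt2]$, we have
\[
\{wz\}=\pm\{w\}\{z\}\jac{w'z'}{w},
\]
where the sign depends only on $w$ and $z$ modulo a fixed power of $2$.
\end{lemma}
\begin{proof}
If a rational prime divides $wz$, both sides vanish. Assume otherwise. Write $w=a+b\sqrt2$, $z=c+d\sqrt2$, $wz=u+v\sqrt2$ and $n=a^2-2b^2$, so that $u=ac+2bd$ and $av=bu+dn$. Regard $a,b,c,d$ as coordinates. The class $(u,adn)+(d,ac)$ ramifies only along $u=0$, $a=0$, $c=0$ and $n=0$, with residues $v$, $2b$, $d$ and $u$. At the real place it is trivial on totally positive $w,z$. By \eqref{eq:purity}, the product $\jac vu\jac{2b}a\jac dc\jac un$ equals its value at $2$. Finally $2u\equiv w'z'\pmod w$, so $\jac un=\jac{w'z'}w$.
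\end{proof}

\begin{lemma}\label{lem:spin}
There is a function $\psi(w)=\pm1$, depending only on $w$ modulo a fixed power of $2$, such that $\sigma_1=\psi(w)\{w\}$ whenever $p$ satisfies \eqref{eq:H} and $w\in\Z[\sqrt2]$ is totally positive of norm $p$.
\end{lemma}
\begin{proof}
Let $W$ be the affine space attached to the ring of integers of $\B_2$. For a point $\xi$, put $\xi_j=\xi^{\gamma^j}$ and
\[
\xi_0\xi_2=u+v\sqrt2,\qquad t=\sum_j\xi_j,\qquad D=\xi_0\xi_2-\xi_1\xi_3=2\sqrt2\,v.
\]
Consider
\[
\mathcal B=\operatorname{cor}_{\B_2/\Q}(\xi_0+\xi_1,\ \xi_0tD)+(2,t)+(u,v).
\]
We have
\[
(\xi_0+\xi_1)(\xi_0+\xi_3)=\xi_0t-D,\qquad
\prod_j(\xi_j+\xi_{j+1})=(\xi_0t-D)(\xi_2t-D).
\]
So the residues of $\mathcal B$ along $\xi_0+\xi_1=0$, $t=0$ and $v=0$ are $D^2$, $2D^2=16v^2$ and $u^2t^2$, which are squares. There remain the residue $\xi_1$ along $\xi_0=0$ and the residue $v$ along $u=0$.

Call an integer $\xi$ of $\B_2$ admissible if it is odd, totally positive, and prime to its other conjugates. Its prime factors then have degree one, and $\mathcal B_\infty(\xi)=1$. Hence \eqref{eq:purity} gives
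\begin{equation}\label{eq:spin}
\jac{\xi_1}{\xi_0}=\mathcal B_2(\xi)\{\xi_0\xi_2\}.
\end{equation}
The function $\mathcal B_2$ is locally constant on $U_2$, and admissible prime elements are dense in $U_2$.

We claim that $\mathcal B_2(\xi)=\mathcal B_2(\tilde\xi)$ if $\xi,\tilde\xi\in U_2$ have the same norm $w\in U_1$, and $w$ is orthogonal to $U_1$ for the Hilbert symbol. By Hilbert's Theorem 90, $\tilde\xi/\xi=(\beta_2^iz)^{1-\gamma^2}$ with $z\in U_2$. By \eqref{eq:bc}, $\beta_2^{1-\gamma^2}$ is the square of a global unit, and its relative norm is $1$. So \eqref{eq:spin} shows that multiplication by it preserves $\mathcal B_2$, and we may assume $i=0$. Then $\xi=yz_2$ and $\tilde\xi=yz_0$ with $y\in U_2$. If $y,z$ are admissible with coprime norms, then \eqref{eq:spin} and Galois invariance give
\[
\mathcal B_2(yz_0)\mathcal B_2(yz_2)=\jac{y}{z_1z_3}\jac{z_1z_3}{y}=(-1)^{[y,z_1z_3]}.
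\]
By continuity, the outer terms agree for all $y,z\in U_2$. Since $[z_2,z_3]=[z_1,z_2]$, we have $[y,z_1z_3]=[\xi,z_1z_3]$. This is the Hilbert symbol of $w$ and $z_1z_3$ over the completion of $\B_1$, which is trivial. The claim follows. As the norm map is open, $\psi(w)=\mathcal B_2(\xi)$ is a locally constant function on the compact open set of such $w$. We extend it by $1$ elsewhere.

Now let $w$ be as in the statement, and choose $\pp$ above $w$. By the product formula and \eqref{eq:H}, $w$ is orthogonal to $-1$, $c_1$ and $5$, hence to $U_1$. Take a totally positive generator $\xi$ of $\pp\cap\B_2$, as in the proof of Proposition~\ref{prop:sign}. After multiplication by a power of $c_2^2$, it has relative norm $w$. Then \eqref{eq:spin} and Proposition~\ref{prop:sign} give $\sigma_1=(-1)^{t_1}=\psi(w)\{w\}$.
\end{proof}

Let $K=\Q(\zeta_8)$. For $\alpha\in\Z[\zeta_8]$ write $\alpha\bar\alpha=u(\alpha)+v(\alpha)\sqrt2$, and for odd $\alpha$ put $\kappa(\alpha)=\{\alpha\bar\alpha\}$. In the next proof, Step~1 is the usual bilinear estimate of \cite{FI,FIMR}. In Step~3 we factor $\alpha$ as a quaternion; the extraction of small prime factors followed by Cauchy's inequality is in the spirit of \cite{Ka}.

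\begin{proposition}\label{prop:osc}
Let $\Psi$ be a real smooth function of compact support on $(K\otimes\R)^\times$, let $q\ge2$ be a power of $2$, and let $\alpha_0\in\Z[\zeta_8]$ be odd. Then
\[
\sum_{\substack{\alpha\ \mathrm{prime}\\ \alpha\equiv\alpha_0\ (q)}}\Psi(\alpha/Y)\kappa(\alpha)=o(Y^4/\log Y)\qquad(Y\to\infty).
\]
\end{proposition}
\begin{proof}
Put $\omega(\alpha)=\Psi(\alpha/Y)$ if $\alpha\equiv\alpha_0\pmod q$, and $\omega(\alpha)=0$ otherwise. Fix $0<\delta<1/100$. Call $\alpha$ rough if $N\alpha=u^2-2v^2$ has no prime factor up to $Y^\delta$. We show that the sum of $\omega\kappa$ over composite rough $\alpha$ is $O_\delta(Y^{4-c})$, and that its sum over all rough $\alpha$ is $O(\delta Y^4/\log Y)+O_\delta(Y^{4-c})$, where $c=c(\delta)>0$. Letting $\delta\to0$ then proves the proposition.

\emph{Step 1: composite elements.}
There are $O(Y^{4-\delta})$ rough $\alpha$ in the support that are not square-free. We write a square-free composite $\alpha$ in all ways as $\alpha_1\alpha_2$, where $\alpha_1$ is a chosen generator of a prime ideal, with conjugates of comparable size. We attach the weight $1/(1+\Omega(\alpha_2))$, where $\Omega$ counts prime factors. Next we split into dyadic ranges and into classes modulo a power of $2$, and separate the variables in $\Psi$ by Fourier inversion on $(K\otimes\R)^\times$. By Lemma~\ref{lem:mult}, with $w=\alpha_1\bar\alpha_1$ and $z=(\alpha_2\bar\alpha_2)'$, it suffices to bound
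\[
B=\sum_w\sum_z\mathsf a_w\mathsf b_z\jac zw,\qquad\lvert\mathsf a_w\rvert,\lvert\mathsf b_z\rvert\le Y^{o(1)}.
\]
Here the conjugates of $w$ and $z$ have sizes $\asymp N_1^{1/2}$ and $\asymp N_2^{1/2}$, with $N_1N_2\asymp Y^4$ and $N_1,N_2\gg Y^\delta$. We apply H\"older's inequality with exponent $j$ in $w$, and then Cauchy's inequality in the product $y=z_1\cdots z_j$. This gives
\[
\lvert B\rvert^{2j}\le Y^{o(1)}N_1^{2j-2}N_2^j\sum_{w_1,w_2}\Bigl\lvert\sum_y\jac y{w_1w_2}\Bigr\rvert,
\]
where $y$ runs over a box of side $\asymp N_2^{j/2}$. Take $j\ge30/\delta$. The ideal $(w_1w_2)$ is a square for at most $N_1Y^{o(1)}$ pairs. For the other pairs the inner sum is $O(N_1^2N_2^{j/2})$, by periodicity. Hence $\lvert B\rvert^{2j}\le Y^{o(1)}(N_1N_2)^{2j}/N_1$, as required.

\emph{Step 2: sieve weights.}
For an odd prime $\ell$, let $\mathsf g(\ell)\le4/\ell$ be the proportion of classes $\alpha$ modulo $\ell$ with $\ell\mid N\alpha$. We have $\prod_{2<\ell\le Z}(1-\mathsf g(\ell))\asymp1/\log Z$. In a box of side $\asymp Y$, conditions modulo $d$ are counted with error $O(dY^3)$. The fundamental lemma of the sieve \cite[Lemma~6.3]{IwKo} therefore supplies
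\[
\theta(\alpha)=\sum_{d\mid N\alpha}\lambda_d,\qquad\lvert\lambda_d\rvert\le1,
\]
with $d\le Y^{1/100}$ odd and square-free, having the following properties. On odd $\alpha$, $\theta$ majorizes the indicator of the rough elements. The sum of the difference over the odd $\alpha$ in the box is
\[
\ll\exp\Bigl(-\frac1{100\delta}\Bigr)\frac{Y^4}{\delta\log Y}\ll\frac{\delta Y^4}{\log Y}.
\]

Put $I_1=[Y^{\delta^3},Y^\delta]$ and $I_2=[Y^{\delta^6},Y^{\delta^4}]$. The proportion of classes with $\ell\mid u(\alpha)N\alpha$ is $\mathsf g(\ell)+1/\ell+O(\ell^{-2})$. So the same sieve shows that the number of rough $\alpha$ in the box for which $u(\alpha)$ has no prime factor in $I_i$ is $O(\delta^2Y^4/(\delta\log Y))$. It remains to prove
\begin{equation}\label{eq:goal}
\sum_{\alpha\in\mathcal G}\theta(\alpha)\omega(\alpha)\kappa(\alpha)\ll_\delta Y^{4-c},
\end{equation}
where $\mathcal G$ is the set of $\alpha$ for which $u(\alpha)$ has prime factors in both $I_1$ and $I_2$.

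\emph{Step 3: quaternions.}
We identify $\Z[\zeta_8]$ additively with the Lipschitz quaternions by
\[
x_0+x_1\zeta_8+x_2\zeta_8^2+x_3\zeta_8^3\longmapsto x_0+x_2\mathbf i+x_1\mathbf j+x_3\mathbf k.
\]
From now on, products and bars refer to quaternions. Then $u=\sum x_i^2$ is the quaternion norm, and with the Euclidean inner product we have
\[
2v(\alpha)=2(x_0x_1+x_1x_2+x_2x_3-x_3x_0)=\langle\bar\alpha\mathbf i\alpha,\mathbf j+\mathbf k\rangle.
\]

Let $\alpha\in\mathcal G$ with $\kappa(\alpha)\ne0$, so that no rational prime divides $\alpha$. Such a quaternion has exactly eight left divisors, and eight right divisors, of any given odd norm dividing $u(\alpha)$ \cite{Pa}. Hence there are exactly $64$ factorizations $\alpha=xyz$ in which $u(x)$ and $u(z)$ are the least prime factors of $u(\alpha)$ in $I_1$ and $I_2$. The first minimality condition involves only $(x,y)$, and the second only $(y,z)$. We have
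\[
2v(xyz)=\langle\bar yP_xy,Q_z\rangle,\qquad P_x=\bar x\mathbf ix,\quad Q_z=z(\mathbf j+\mathbf k)\bar z.
\]
Modulo an odd prime $\ell$, the quaternions form the ring $M_2(\F_\ell)$. If $\ell\mid u(y)$, then $y$ and $\bar y$ have rank at most one, and so does the linear map $P\mapsto\bar yPy$. Thus for fixed $y$, the symbol $\jac{v(xyz)}{u(y)}$ is a function of $x$ times a function of $z$.

Restrict the primes $u(x)$ and $u(z)$ to dyadic ranges of sizes $L_1$ and $L_2$. The corresponding part of \eqref{eq:goal} takes the form
\begin{gather*}
\Sigma=\sum_{x,y,z}\Phi_1(x,y)\Phi_2(y,z)G_y(x,z),\qquad\lvert\Phi_i\rvert\le1,\\
G_y(x,z)=\theta(xyz)\omega(xyz)\jac{v(xyz)}{u(x)u(z)}.
\end{gather*}
There are $O(L_1^2)$ values of $x$ and $O(L_2^2)$ values of $z$, and $y$ lies in a ball of radius $R\asymp Y/\sqrt{L_1L_2}$. Two applications of Cauchy's inequality give
\begin{equation}\label{eq:box}
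\Bigl\lvert\frac{\Sigma}{Y^4}\Bigr\rvert^4\ll\frac1{L_1^4L_2^4R^4}\sum_{x,\tilde x,z,\tilde z}\sum_y
G_y(x,z)G_y(x,\tilde z)G_y(\tilde x,z)G_y(\tilde x,\tilde z).
\end{equation}
Since $\lvert G_y\rvert\le Y^{o(1)}$, the terms with $u(x)=u(\tilde x)$ or $u(z)=u(\tilde z)$ contribute at most $Y^{o(1)}/L_2$. We may also discard those $z$ for which $u(z)$ divides $Q_z$, as then $G_y(x,z)=0$.

Fix one of the remaining quadruples, and put $\ell=u(x)$. Since $\lvert Q_z\rvert=\sqrt2\,u(z)$, the vectors $Q_z$ and $Q_{\tilde z}$ are not parallel: otherwise $u(\tilde z)Q_z=\pm u(z)Q_{\tilde z}$, and $u(z)$ would divide $Q_z$. Their cross product has length at most $2Y^{2\delta^4}<\ell$, so they stay independent modulo $\ell$. The part of the Jacobi symbols in \eqref{eq:box} belonging to $\ell$ is $\jac{v(xyz)v(xy\tilde z)}{\ell}$. Modulo $\ell$, the matrix $P_x$ is nilpotent. If $\mathbf e\ne0$ lies in its kernel and $\mathbf y=\bar y\mathbf e$, then
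\[
v(xyz)\equiv b\det(\mathbf y,Q_z\mathbf y)\pmod\ell,
\]
with $b$ independent of $y$ and $z$. The vector $\mathbf y$ is uniformly distributed in $\F_\ell^2$. The binary forms $\det(\mathbf y,Q_z\mathbf y)$ and $\det(\mathbf y,Q_{\tilde z}\mathbf y)$ are non-degenerate and not proportional, so their product is not a constant times a square. By Weil's bound, the mean of the symbol over $y$ modulo $\ell$ is $O(\ell^{-1/2})$.

Now expand the four factors $\theta$, with variables $d_1,\dots,d_4$. Each sum over $y$ becomes the sum of a smooth weight of scale $R$ times a periodic function, of period $O(Y^{4/100+4\delta})$. Replacing the periodic function by its mean costs $O(Y^{8/100+4\delta}R^3)=O(R^4Y^{-1/2})$ in total. The mean is a product of local means. At a prime $\ell'\mid d_i$, the local mean is at most $4/\ell'$ in absolute value. Indeed, suppose that the condition is $\ell'\mid N(xyz)$. If $\ell'\nmid u(x)u(z)$, then $y\mapsto xyz$ is bijective modulo $\ell'$. Otherwise the condition forces $\ell'\mid v(xyz)$, and the Jacobi symbol vanishes. The sum of the absolute values of the means over $d_1,\dots,d_4$ is therefore
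\[
\ll L_1^{-1/2}\prod_{\ell'\le Y}\Bigl(1+\frac{60}{\ell'}\Bigr)\le L_1^{-1/2}Y^{o(1)}.
\]
So the right-hand side of \eqref{eq:box} is at most $Y^{-\delta^6+o(1)}$. This proves \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:dens}
Fix $e\ge2$, and consider the primes satisfying \eqref{eq:H} with $v_2(p-1)=e+2$. The following are natural densities in the set of all primes.
\begin{enumerate}
\item For $1\le j\le s-1$, those with $r\ge j$ have density $2^{-e-2-j}$.
\item Those with a prescribed pair $(\sigma_1,\sigma_2)$ have density $2^{-e-5}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The classes in $\B_e^\times/\B_e^{\times2}$ that become trivial in $\Q(\zeta_{2^{e+3}})$ are generated by $-1$ and $\beta_e$. So $E_{\B_e}/{\pm}E_{\B_e}^2$ injects into the square classes of that field. Let $\pp$ run over the primes of $\B_e$ above the $p$ with $v_2(p-1)=e+2$, which have density $2^{-e-2}$. By Chebotarev's theorem, $C_e$ is equidistributed in $TR_e$. Since \eqref{eq:H} means $\rho\ge1$, and $r=\rho$, we obtain (1). In particular, each value of $\sigma_2$ has density $2^{-e-4}$.

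Under \eqref{eq:H} we have $C_2=(1+\gamma^2)([c_2]+[c_2^\gamma]\gamma)$, so $r=1$ is equivalent to $[c_2^{1+\gamma}]=1$. Also
\[
c_2^{1+\gamma}=\zeta_{16}^{-4}(1-\zeta_{16})^{-2}(1-\zeta_8).
\]
Hence the set $\mathcal P$ of primes with given $e$ and $\sigma_2$ is defined by Frobenius conditions in $K(\zeta_{2^{e+3}},\sqrt{c_1},\sqrt{1-\zeta_8})/K$. This extension is abelian and unramified outside $2$, and $K$ has class number one. So for a prime element $\alpha$ of degree one, the condition $N\alpha\in\mathcal P$ depends only on $\alpha$ modulo a power of $2$. By Lemma~\ref{lem:spin}, the same is true of $\sigma_1\kappa(\alpha)$. Given $\phi\in C_c^\infty(0,\infty)$, choose $\Psi$ such that the sum of $\Psi(\xi\alpha)$ over all units $\xi$ of $K$ is $\phi(N\alpha)$. Primes of higher degree are negligible, so Proposition~\ref{prop:osc} gives
\[
\sum_{p\in\mathcal P}\sigma_1(p)\,\phi(p/Y^4)=o(Y^4/\log Y).
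\]
As $\phi$ is arbitrary, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The primes not satisfying \eqref{eq:H} contribute $15/16$. Among the others, Theorem~\ref{thm:three} applies when $\sigma_1=-1$ and $r<s-2$. For $e=2$ this means $\sigma_1=\sigma_2=-1$, a set of density $2^{-7}$. For each $e\ge3$, Corollary~\ref{cor:dens} gives a set of lower density at least $2^{-e-4}-2^{-e-2^e}$. Finally, $15/16+2^{-7}+\sum_{e\ge3}2^{-e-4}=123/128$.
\end{proof}

Our results do not settle Greenberg's conjecture for all $\Q(\sqrt p)$, or even for a set of primes of density one. For instance, if $(\sigma_1,\sigma_2)=(1,-1)$, then $X\simeq\Z_2/(\alpha g(\alpha))$ as in the proof of Theorem~\ref{thm:two}. Our congruences give $4\mid g(\alpha)$, and for $N\varepsilon'=1$ they do not exclude $g(\alpha)=0$. Nor do we claim that every sequence permitted by Theorem~\ref{thm:one} comes from a prime.

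\end{document}
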